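\documentclass{amsart}
\usepackage{amssymb}

\title[Abelian groups automatic with advice]{A classification of the abelian groups that are automatic with advice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{automatic structures, automata with advice, abelian groups, Freiman's theorem, reduction theory}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\N}{{\mathbf N}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\sub}{\subseteq}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}

\begin{document}

\begin{abstract}
We prove that a countable abelian group has an automatic presentation with advice if and only if it embeds in $\Q^d\oplus(\Q/\Z)^d\oplus\bigoplus_n\Z/n\Z$ for some $d$. In particular, every torsion-free abelian group of finite rank has one; this was known for rank one. We also show that a countable torsion-free group has such a presentation if and only if it is virtually abelian of finite rank.
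\end{abstract}

\maketitle

\section{Introduction}

Every rational number in $[0,1)$ is a finite sum $\sum_{n\ge2}a_n/n!$ with $0\le a_n<n$. Write the digits $a_n$ in binary, one after another. Two such expansions can be added with a bounded amount of memory, provided that someone has written the number $n$ above the $n$th digit, to show when a carry occurs. This annotation is the same for all inputs. One may ask which other groups can be computed in this way, by a finite-state device that consults one fixed annotation. The precise notion is that of a structure that is \emph{automatic with advice} \cite{CL,KRSZ,AGR}.

An \emph{advice} is an infinite word over a finite alphabet. An automaton with advice reads its input and the advice in parallel, and a language that it accepts is called \emph{regular with advice}. Tuples of words are read synchronously, the shorter ones being padded with a blank symbol.

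\begin{defn}
A countable group $G$ is \emph{automatic with advice} if there are a language $D$ over a finite alphabet and a bijection $D\to G$ such that $D$ and the graph of the group operation, pulled back to $D$, are regular with advice.
\end{defn}

A letter of the advice can encode a whole transition table. We may therefore think of an automaton with advice as a finite automaton whose transitions and accepting states depend arbitrarily on the position in the input. Such automata can be determinized, finitely many of them can share one advice, and the relations they accept are closed under first order definitions. Nothing changes if the automaton goes on reading the advice after the input has ended \cite{KRSZ}. If the advice is constant, one recovers the automatic structures of Khoussainov and Nerode \cite{KN}.

Without advice, automatic groups in this sense are scarce. The finitely generated ones are exactly the virtually abelian ones (Oliver--Thomas \cite{OT}; see also Nies--Thomas \cite{NT}). An automatic abelian group has finite torsion-free rank (Khoussainov--Nies--Rubin--Stephan \cite{KNRS}). Tsankov \cite{Ts} proved, by means of Freiman's theorem, that $\Q$ and $\Q/\Z$ are not automatic. Braun and Str\"ungmann \cite{BS} then showed that an automatic torsion-free abelian group is an extension of some $\Z^r$ by a finite direct sum of Pr\"ufer groups.

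With advice there are more examples. The factorial expansion above gives a presentation of $\Q$, as observed by Miller and Stephan (see \cite{Nies,KRSZ}). Abu Zaid, Gr\"adel and Reinhardt \cite{AGR} showed that all torsion-free abelian groups of rank one can be presented by the same automata, with only the advice varying, and that the rank is bounded in any class of abelian groups presented in this way. This leaves the groups of finite rank greater than one. Their structure is far more complicated, and to our knowledge even the case of rank two was undecided. We close this gap and also determine which torsion and mixed groups occur.

For an abelian group $G$, let $G^1=\bigcap_{m\ge1}mG$ be its first Ulm subgroup and let $G[p]=\{x\in G:px=0\}$. Put
\[
\mathcal C=\bigoplus_{n\ge1}\Z/n\Z,\qquad U_d=\Q^d\oplus(\Q/\Z)^d\oplus\mathcal C .
\]

\begin{theorem}\label{th:main}
For a countable abelian group $G$, the following are equivalent:
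\begin{enumerate}
\item[(i)] $G$ is automatic with advice;
\item[(ii)] $G$ has finite torsion-free rank, and $\dim_{\Z/p\Z}G^1[p]$ is bounded as $p$ ranges over the primes;
\item[(iii)] $G$ embeds in $U_d$ for some $d$.
\end{enumerate}
Moreover, a class of countable abelian groups can be presented by fixed automata, with only the advice varying, if and only if all its members embed in the same $U_d$.
\end{theorem}

Thus all subgroups of $\Q^d$ are presented by the same automata. On the other hand, an infinite direct sum of copies of $\Z(p^\infty)$ is not automatic with advice. Neither is an infinite direct sum of copies of the reduced abelian group $\gen{a,b_1,b_2,\ldots\mid pa=0,\ p^nb_n=a}$, although every finite sum of copies of it is. For torsion-free groups, we can dispense with commutativity.

\begin{theorem}\label{th:tf}
A countable torsion-free group is automatic with advice if and only if it has a subgroup of finite index that embeds in $\Q^d$ for some $d$.
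\end{theorem}

The negative halves of both theorems come from inverse theorems for sets of small doubling, which were first applied to automatic presentations in \cite{Ts}. For the positive halves, we construct positional notations in which the carries are short vectors in a sequence of finer and finer lattices. Each lattice has its own reduced basis, and the advice records how to pass from one basis to the next.

Section~\ref{s:prelim} collects the results that we quote. In Section~\ref{s:nec}, we prove the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) of Theorem~\ref{th:main}, and in Section~\ref{s:constr}, the implication (iii)$\Rightarrow$(i). Theorem~\ref{th:tf} is proved in Section~\ref{s:other}.

Throughout, $\N=\{0,1,\ldots\}$, and the \emph{rank} of an abelian group is its torsion-free rank.

\section{Preliminaries from additive combinatorics and reduction theory}\label{s:prelim}

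We use Freiman's theorem in the form that is valid in all abelian groups.

\begin{theorem*}[Green--Ruzsa \cite{GR}]
For every $K$ there is an integer $c=c(K)$ with the following property. Let $A$ be a finite non-empty subset of an abelian group, with $|A+A|\le K|A|$. Then there are a finite subgroup $H$ and a progression
\[
P=\{v_0+a_1v_1+\cdots+a_cv_c:0\le a_i<N_i\}
\]
such that $A\sub H+P$ and $|H+P|\le c|A|$.
\end{theorem*}

The next lemma restates two finiteness theorems of Minkowski.

\begin{lemma}\label{l:mink}
For every $r$ there is $\gamma=\gamma(r)\ge1$ such that every lattice $\Lambda$ of full rank in an $r$-dimensional Euclidean space has a basis $w_1,\ldots,w_r$ with the following properties.
\begin{enumerate}
\item[(a)] $|x_jw_j|\le\gamma\,|\sum_ix_iw_i|$ for all $x\in\R^r$ and all $j$.
\item[(b)] If $\Lambda$ contains $r$ independent vectors of length at most $\epsilon$, then $|w_j|\le\gamma\epsilon$ for all $j$.
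\item[(c)] In this basis, the matrix of any linear isometry preserving $\Lambda$ has entries of absolute value at most $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Minkowski-reduced basis. By \cite[Chapter~12]{Cas}, $\prod_j|w_j|$ is at most a constant depending on $r$ times the covolume of $\Lambda$, and only finitely many matrices in $\mathrm{GL}_r(\Z)$ carry some reduced positive definite form to a reduced form. The second statement gives (c). The first gives (a), by Cramer's rule and Hadamard's inequality. For (b), one of the given vectors has a non-zero integer as its $j$th coordinate, and we apply (a) to that vector.
\end{proof}

We call such a basis \emph{reduced}. From the theory of abelian groups \cite{Fuchs}, we need the injectivity of divisible groups, the structure of divisible hulls, and Pr\"ufer's theorem: a countable torsion abelian group $A$ with $A^1=0$ is a direct sum of finite cyclic groups.

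\section{The obstructions}\label{s:nec}

Let $G$ be a group, not necessarily abelian, that is automatic with advice. Suppose that the graph of its operation is accepted by a deterministic automaton with $k-1$ states. Identify each element of $G$ with its name, padded with blanks to an infinite word.

Given $n$, call the first $n$ letters of an element its \emph{head} and the remaining letters its \emph{tail}. This defines two partitions of $G$, into \emph{head classes} and \emph{tail classes}. There are finitely many head classes, and a head class meets a tail class in at most one point. In particular, the sizes of the tail classes are bounded, for fixed $n$. Any given finite subset of $G$ lies in a single tail class once $n$ is large enough.

The following cut-and-paste argument is standard; compare \cite{AGKP,AGR}.

\begin{lemma}\label{l:cut}
For every $n$ and all tail classes $X,Y$, each of the sets $XY$ and $XY^{-1}$ is covered by $k$ tail classes. The same holds for head classes.
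\end{lemma}

\begin{proof}
Define the \emph{type} of a triple $(x,y,xy)$ to be the state of the automaton after reading $n$ letters of it, with one extra type for inputs shorter than $n$. If two such triples have the same type, then the heads of the first, followed by the tails of the second, form a third triple in the graph of the operation.

In this graph, any two coordinates determine the remaining one. If the two triples have the same tails in two coordinates, then the mixed triple agrees with the first triple in those coordinates, and so equals it. Hence the tails agree in the remaining coordinate too. Likewise, if the heads agree in two coordinates, the mixed triple equals the second triple, and the heads agree in the remaining coordinate. As there are $k$ types, the lemma follows.
\end{proof}

The bound on the rank in the next lemma is known \cite{AGR}. We derive it as Tsankov \cite{Ts} does for presentations without advice.

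\begin{lemma}\label{l:doubling}
If $\Gamma\le G$ and $S\sub\Gamma$ is finite, there is a finite non-empty set $A$ with $S\sub A\sub\Gamma$ and $|AA|\le4k|A|$. Every abelian subgroup of $G$ has rank at most $c(4k)+1$.
\end{lemma}

\begin{proof}
Choose $n$ so that $S$ lies in a tail class $X$. Let $Y$ be a tail class for which $|Y\cap\Gamma|$ is largest, and put $A=(X\cup Y)\cap\Gamma$. Then $AA\sub\Gamma$ is covered by $4k$ tail classes, each of which meets $\Gamma$ in at most $|A|$ points.

Now let $\Gamma\cong\Z^r$ and let $S$ be a basis. Apply the Green--Ruzsa theorem inside $\Gamma$. The finite subgroup $H$ is trivial, so $\Gamma=\gen{A}$ is generated by $c(4k)+1$ elements.
\end{proof}

Divisibility is detected by the head classes instead.

\begin{lemma}\label{l:ulm}
If $G$ is abelian, then $\dim G^1[p]\le c+\log_2(ck)$ for every prime $p$, where $c=c(k)$.
\end{lemma}

\begin{proof}
Let $E\le G^1[p]$ have basis $e_1,\ldots,e_s$. Choose $n$ so that $E$ lies in one tail class, and let $m$ be the number of head classes. Since $E\le G^1$, there are $g_i\in G$ with $m!\,g_i=e_i$. The group $\Gamma=\gen{g_1,\ldots,g_s}$ is finite.

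Let $B$ be a largest intersection of a head class with $\Gamma$. Then $|B|\ge|\Gamma|/m$, and $|B+B|\le k|B|$ by Lemma~\ref{l:cut}. Apply the Green--Ruzsa theorem inside $\Gamma$ to get $B\sub H+P$ with $|H+P|\le c|B|$. The subgroup $\Gamma'=H+\gen{v_1,\ldots,v_c}$ has a coset containing $B$, so its index in $\Gamma$ is at most $m$. Hence $E\le m!\,\Gamma\le\Gamma'$. As $\Gamma'/H$ is generated by $c$ elements, we obtain
\[
|E\cap H|\ge p^{s-c}.
\]

The set $H+P$ is a union of cosets of $E\cap H$. One of these cosets contains at least $|E\cap H|/c$ points of $B$, and therefore $|(B-B)\cap E|\ge|E\cap H|/c$. But $B-B$ is covered by $k$ head classes, and each of them meets $E$ at most once. Thus $p^{s-c}\le ck$.
\end{proof}

Lemmas~\ref{l:doubling} and~\ref{l:ulm} prove (i)$\Rightarrow$(ii), with bounds that depend only on $k$. The implication (ii)$\Rightarrow$(iii) is algebraic.

\begin{lemma}\label{l:embed}
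A countable abelian group $G$ of rank $r$, with $\dim G^1[p]\le s$ for all $p$, embeds in $U_{r+s}$.
\end{lemma}

\begin{proof}
Take $F\le G$ with $F\cong\Z^r$, and put $H=\bigcap_m(F+mG)$. Then $G/H$ is torsion and $(G/H)^1=0$. By Pr\"ufer's theorem, $G/H$ embeds in $\mathcal C$.

Suppose that $E\le H[p]$ is finite and $E\cap G^1=0$. Then $E\cap mG=0$ for some $m$, so $E$ embeds in the $r$-generated group $(F+mG)/mG$. Hence $\dim E\le r$, and it follows that $\dim H[p]\le r+s$ for all $p$. The divisible hull of $H$ therefore embeds in $\Q^{r+s}\oplus(\Q/\Z)^{r+s}$. Extend the resulting embedding of $H$ to a homomorphism on $G$. Together with $G\to G/H\to\mathcal C$, it embeds $G$ in $U_{r+s}$.
\end{proof}

\section{Construction of the presentations}\label{s:constr}

We first isolate the property of a positional notation that an automaton needs. The rest of the section produces such notations.

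\subsection{Numerations}
Let $G$ be abelian and $w\ge1$. Suppose that for each \emph{place} $i\in\N$ we are given a homomorphism $\theta_i\colon\Z^w\to G$ and bounds $N_{i1},\ldots,N_{iw}\in\N$. For an integer $t\ge1$, put
\[
B_i(t)=\{x\in\Z^w:|x_j|\le tN_{ij}\text{ for all }j\}.
\]
Let $X(t)$ be the set of finitely supported sequences $x=(x_i)$ of \emph{digits} $x_i\in B_i(t)$. Put $\val(x)=\sum_i\theta_i(x_i)$, and call $x$ \emph{null} if $\val(x)=0$.

\begin{defn}
These data form a \emph{numeration} of $G$ of dimension $w$ if:
\begin{enumerate}
\item[(N1)] $\val(X(1))=G$;
\item[(N2)] for every $t$ there is $\kappa_t$ such that, for every $i$, the pair $\bigl(\sum_{j<i}\theta_j(x_j),\,x_i\bigr)$ takes at most $\kappa_t$ values as $x$ ranges over the null elements of $X(t)$.
\end{enumerate}
An endomorphism $\phi$ of $G$ is \emph{compatible} with the numeration if, for some $t$, there are integer matrices $M_i$ with entries in $[-t,t]$ such that $\phi\theta_i=\theta_iM_i$ and $M_iB_i(1)\sub B_i(t)$ for all $i$.
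\end{defn}

The endomorphisms $0$ and $1$ are always compatible, with $t=1$. Others will be needed only in Section~\ref{s:other}.

\begin{lemma}\label{l:automaton}
A group with a numeration is automatic with advice, and the sizes of the alphabet and of the automata are bounded in terms of $w$ and $\kappa_3$. Given finitely many compatible endomorphisms, there is a presentation in which their graphs are also regular with advice.
\end{lemma}

\begin{proof}
Choose $t$ that works for $0$, $1$ and the given endomorphisms, and put $s=t+2$. Divide the positions into consecutive blocks, block $i$ having a length $\ell_i\ge1$ with $2^{\ell_i}>2s\max_jN_{ij}$. An element of $B_i(s)$ is determined by its residue modulo $2^{\ell_i}$. We write this residue in block $i$ on $w$ binary tracks, least significant bit first. A sequence $x\in X(1)$ is named by any word of complete blocks that lists an initial segment of $x$ containing its support. Padding is read as zeros.

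An automaton with advice knows where the blocks end, and within each block it can compare the input with a bounded number of constants depending on the block. So the set of names is regular with advice.

Let $\phi$ be one of our endomorphisms. We claim that the relation
\[
\val(x)+\phi(\val(y))=\val(z)\qquad(x,y,z\in X(1))
\]
is regular with advice. It says that the sequence $u\in X(s)$ with digits $u_i=x_i+M_iy_i-z_i$ is null. The automaton can compute the bits of $u_i$ modulo $2^{\ell_i}$ as it reads block $i$, using bounded carries. Let $R_i$ be the set of at most $\kappa_s$ pairs that occur in (N2) for the place $i$ and for $X(s)$. On entering block $i$, the automaton guesses a pair $(q_i,u_i')\in R_i$, of which it stores only the index, and it verifies bit by bit that $u_i=u_i'$. It requires that
\[
q_0=0,\qquad q_{i+1}=q_i+\theta_i(u_i'),
\]
and that $q_i+\theta_i(u_i')=0$ for the last block. These are conditions on the stored indices, so they can be built into the transitions and the accepting states. An accepting run exists exactly when $u$ is null, which proves the claim.

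Taking $\phi=0$ and $\phi=1$ gives equality and addition of values, and taking $x=0$ gives the graph of $\phi$. By (N1), every element has a name. Keep only its length-lexicographically least name, which is a first order definable choice. If only $0$ and $1$ are involved, then $s=3$, and all the automata have size bounded in terms of $w$ and $\kappa_3$.
\end{proof}

\subsection{Towers}
Let $\tG$ be a countable abelian group of finite rank. By splitting off copies of $\Z$ as long as possible, write
\[
\tG=F\oplus T,\qquad F\text{ free of finite rank},\quad\Hom(T,\Z)=0.
\]
Let $r$ be the rank of $T$, let $V=T\otimes\R$, and let $\pi\colon T\to V$ be the natural map. Its kernel is the torsion subgroup of $T$, and it sends finitely generated subgroups to discrete ones.

The closure of $\pi(T)$ spans $V$, so it is isomorphic to $\R^{r-j}\oplus\Z^j$ for some $j$. Since $\Hom(T,\Z)=0$, we have $j=0$. Thus $\pi(T)$ is dense in $V$, and so is the image of every subgroup of finite index in $T$.

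\begin{defn}
A \emph{tower} for $\tG$ with constant $\rho\ge1$ consists of finitely generated subgroups $P_0\le P_1\le\cdots$ with union $\tG$, subgroups $T\ge T_0\ge T_1\ge\cdots$, and Euclidean norms $|\cdot|_n$ on $V$, such that for all $n$:
\begin{enumerate}
\item[(T1)] $P_n+T_n=\tG$, and $K_n=P_n\cap T_n$ is torsion-free of rank $r$;
\item[(T2)] with respect to $|\cdot|_n$, the lattice $\pi(K_n)$ has a basis of vectors of length at most $\rho$, and has no non-zero vector of length less than $1$;
\item[(T3)] $|v|_n\le\frac12|v|_{n+1}$ for all $v\in V$.
\end{enumerate}
\end{defn}

One should think of $P_n$ as the part of the group that has already been written down, of $T_n$ as the remainder, and of $K_n$ as the group of carries between them.

\begin{lemma}\label{l:tower-num}
Suppose that $\tG$ has a tower with constant $\rho$, that $Z\le P_0$, and that $w\ge1$ is at least the rank of $\tG$. Then $\tG/Z$ has a numeration of dimension $w$ in which $\kappa_t$ is bounded in terms of $t$, $w$ and $\rho$.
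\end{lemma}

\begin{proof}
Put $L_n=P_{n+1}\cap T_n$. This group is finitely generated and contains $K_n$, and $P_{n+1}=P_n+L_n$ by (T1). Choose $w_{n1},\ldots,w_{nr}\in L_n$ whose images form a reduced basis of $\pi(L_n)$ for $|\cdot|_n$. Then $L_n$ is the direct sum of the groups $\Z w_{nj}$ and of finitely many finite cyclic groups. Similarly, write $P_0/Z$ as the direct sum of $\Z^b$, where $b\le w$, and of finitely many finite cyclic groups.

We use three kinds of places. Coordinates that are not mentioned have bound $0$, and elements of $\tG$ are read modulo $Z$.
\begin{itemize}
\item The $n$th \emph{lattice place} has $\theta(x)=\sum_{j\le r}x_jw_{nj}$, with the bounds
\[
N_j=\bigl\lceil\gamma r\rho/|\pi w_{nj}|_n\bigr\rceil .
\]
\item Each of the chosen finite cyclic summands $\gen g$ of $L_n$ or of $P_0/Z$ has a \emph{cyclic place}, with $\theta(x)=x_1g$ and $N_1=|\gen g|$.
\item The $n$th \emph{binary place} has $\theta(x)=2^n(x_1,\ldots,x_b)\in\Z^b$, with $N_1=\cdots=N_b=1$.
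\end{itemize}
The $n$th lattice place and the cyclic places of $L_n$ make up \emph{level $n$}. List first the cyclic places of $P_0/Z$. Then, for $n=0,1,\ldots$, list the $n$th binary place followed by level $n$.

By (T2) and Lemma~\ref{l:mink}(b), $|\pi w_{nj}|_n\le\gamma\rho$. So the bounds at the $n$th lattice place satisfy
\begin{equation}\label{eq:bounds}
\gamma r\rho\le N_j\,|\pi w_{nj}|_n\le2\gamma r\rho .
\end{equation}

\emph{Verification of} (N1). By (T2), every element of $L_n$ is congruent modulo $K_n$ to some $y$ with $|\pi y|_n\le r\rho$. By Lemma~\ref{l:mink}(a) and \eqref{eq:bounds}, such a $y$ is represented on level $n$ by digits within the bounds. Hence every element of $P_{n+1}$ is the sum of an element of $P_n$ and an element represented on level $n$. By induction, we are reduced to elements of $P_0/Z$, and these are represented on the remaining places.

\emph{Verification of} (N2). Let $x\in X(t)$ be null. Let $y_n\in L_n$ be the total contribution of level $n$, computed in $\tG$, and let $u\in P_0/Z$ be the total contribution of the places that lie on no level. Define the \emph{carries}
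\[
c_n=\sum_{j\ge n}y_j\in T_n .
\]
Since $x$ is null, $c_0+Z=-u$, so $c_0\in P_0$. Hence $c_n=c_0-\sum_{j<n}y_j$ lies in $P_n$, and therefore in $K_n$. By \eqref{eq:bounds}, $|\pi y_j|_j\le R$, where $R=2t\gamma r^2\rho$. By (T3),
\[
|\pi c_n|_n\le\sum_{j\ge n}2^{n-j}R=2R .
\]
Now $\pi$ is injective on $K_n$, and the points of $\pi(K_n)$ are at mutual distance at least $1$. By comparing volumes, each $c_n$ takes at most $\beta=(4R+1)^r$ values.

Consider a place $i$ that is the $n$th binary place or lies on level $n$. If $i$ is a cyclic place of $P_0/Z$, take $n=0$. Fix $c_0$, $c_n$ and $c_{n+1}$, in one of at most $\beta^3$ ways. This determines $u$, $\sum_{j<n}y_j=c_0-c_n$ and $y_n=c_n-c_{n+1}$. Our decompositions of $L_n$ and $P_0/Z$ are direct. So we have also determined the contribution of each place of level $n$, that of each cyclic place of $P_0/Z$, and the total contribution $h\in\Z^b$ of the binary places.

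Let $h_l$ be the contribution of the first $l$ binary places. Then $h_l\equiv h\pmod{2^l}$, and the coordinates of $h_l$ are less than $t2^l$ in absolute value. Thus $h_l$ takes at most $(2t)^b$ values. Once $h_n$ and $h_{n+1}$ are fixed too, we know both $\sum_{j<i}\theta_j(x_j)$ and $\theta_i(x_i)$. The latter determines $x_i$ at a lattice or binary place, and leaves at most $2t+1$ choices at a cyclic place. So we can take $\kappa_t=\beta^3(2t+1)^{2b+1}$.
\end{proof}

\subsection{Existence of towers}
If $\tG$ is torsion-free, one can take $T_n=T$ and let the groups $P_n$ grow quickly. In general, the difficulty is to make the lattices $\pi(K_n)$ fine while keeping torsion out of $K_n$. The next two lemmas deal with this.

In both of them, $A$ is a subgroup of $\Q^l\oplus\mathcal C$ for some $l$, and $\pi\colon A\to A\otimes\R$ is the natural map. Call $W\le A$ a \emph{core} if $W$ is torsion-free, $A/W$ is torsion, and $(A/W)^1=0$. For example, $A\cap\Q^l$ is a core.

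\begin{lemma}\label{l:core}
For every finitely generated $S\le A$, there is a core $W$ with $\pi(S)\sub\pi(W)$.
\end{lemma}

\begin{proof}
Let $H$ be any core. Put $\Lambda=\pi(S)$ and $J=H\cap\pi^{-1}(\Lambda)$. Then $\pi$ maps $J$ isomorphically onto a subgroup of finite index in $\Lambda$, say $a\Lambda\sub\pi(J)$ with $a\ge1$. As $\Lambda$ is free, there is a homomorphism $\sigma\colon\Lambda\to A$ with $\pi\sigma=\mathrm{id}$. The homomorphism $\delta(f)=f-\sigma\pi(f)$ maps $J$ into the torsion subgroup of $A$, so $e\delta=0$ for some $e\ge1$. Put
\[
m=ae,\qquad H'=H\cap mA,\qquad J'=J\cap mA .
\]
Since $J'$ has finite index in $J$, there are a basis $(\lambda_i)$ of $\Lambda$, a basis $(f_i)$ of $J'$ and integers $d_i\ge1$ with $\pi(f_i)=d_i\lambda_i$.

We claim that $f_i\in d_iA$. It suffices to show that $f_i\in qA$ whenever $q=p^j$ is the full power of a prime $p$ in $d_i$. This is clear if $q\mid m$, so suppose that $j>v_p(a)+v_p(e)$. Let $f'\in J$ satisfy $\pi(f')=a\lambda_i$. Then $af_i=d_if'$ in the free group $J$, and hence $f_i\in p^{v_p(e)}J$. It follows that $\delta(f_i)$ has finite order prime to $p$, and so lies in $qA$. Therefore $f_i=d_i\sigma(\lambda_i)+\delta(f_i)\in qA$, as claimed.

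Choose $k_i\in A$ with $d_ik_i=f_i$, and let $K$ be the group that the $k_i$ generate. Then $J'\le K$, and $\pi$ maps $K$ isomorphically onto $\Lambda$. We show that $W=K+H'$ is a core.

Suppose that $k+y$ has finite order, where $k\in K$ and $y\in H'$. Then $\pi(y)=-\pi(k)\in\Lambda$, so $y\in J'\le K$. Thus $k+y\in K$, and $k+y=0$. So $W$ is torsion-free.

The group $Y=A/H'$ embeds in $A/H\oplus A/mA$, so it is torsion and $Y^1=0$. We have $A/W=Y/E$, where $E=W/H'$ is finite. If $y\in E+n!\,Y$ for all $n$, then some fixed $\epsilon\in E$ satisfies $y-\epsilon\in n!\,Y$ for infinitely many $n$, and so $y=\epsilon$. Hence $(A/W)^1=0$.
\end{proof}

\begin{lemma}\label{l:split}
For every finitely generated $S\le A$, there are a finitely generated subgroup $L\le A$ containing $S$ and a subgroup $A'\le A$ of finite index such that $L+A'=A$, the group $L\cap A'$ is torsion-free, and $\pi(S)\sub\pi(L\cap A')$.
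\end{lemma}

\begin{proof}
Take $W$ from Lemma~\ref{l:core}, and a finitely generated $S'\le W$ with $\pi(S)\sub\pi(S')$. By Pr\"ufer's theorem, $A/W=C'\oplus C''$, where $C'$ is finite and contains the image of $S$. Let $A'$ be the preimage of $C''$. Let $L$ be generated by $S$, $S'$ and one lift of each element of $C'$. Then $L+A'=A$ and $S'\le L\cap A'\le W$.
\end{proof}

\begin{lemma}\label{l:tower}
Every subgroup $\tG$ of $\Q^l\oplus\mathcal C$ has a tower with constant $1$ in which $P_0$ contains a prescribed finitely generated subgroup $Z$.
\end{lemma}

\begin{proof}
Start with $T_{-1}=T$ and $P_{-1}=F\oplus K_{-1}$, where $K_{-1}\le T$ is free of rank $r$, and with any Euclidean norm $|\cdot|_{-1}$. Suppose that $P_n$, $T_n$ and $|\cdot|_n$ have been constructed, that (T1) holds, and that $T_n$ has finite index in $T$. Let $E\sub\tG$ be any finite set.

As $P_n+T_n=\tG$ and $\pi(T_n)$ is dense, there is a finitely generated $S\le T_n$ such that $K_n\le S$, $E\sub P_n+S$, and $\pi(S)$ contains $r$ independent vectors $v$ with $2\gamma r|v|_n\le1$. Apply Lemma~\ref{l:split} to $S\le A=T_n$, and put
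\[
P_{n+1}=P_n+L,\qquad T_{n+1}=A' .
\]
Then $P_{n+1}+T_{n+1}=P_n+T_n=\tG$. Since $K_n\le L\le T_n$, we have $P_{n+1}\cap T_n=K_n+L=L$. So $K_{n+1}=L\cap A'$ is torsion-free, and its image contains $\pi(S)$. This gives (T1).

Take a basis of $\pi(K_{n+1})$ that is reduced for $|\cdot|_n$, and let $|\cdot|_{n+1}$ be the norm for which this basis is orthonormal. Then (T2) holds with $\rho=1$. By Lemma~\ref{l:mink}(b), each basis vector $v$ satisfies $2r|v|_n\le1$, and (T3) follows from the triangle inequality. Finally, choose the successive sets $E$ so that the first one generates $Z$ and their union is $\tG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) were proved in Section~\ref{s:nec}, with $d$ bounded in terms of the number of states.

Let $G\le U_d$, and let $\tG$ be its preimage in $\Q^d\oplus\Q^d\oplus\mathcal C$. Then $\tG$ has rank at most $2d$, and $G=\tG/Z$ with $Z\cong\Z^d$. By Lemmas~\ref{l:tower} and~\ref{l:tower-num}, $G$ has a numeration in which $w$ and $\kappa_3$ are bounded in terms of $d$. By Lemma~\ref{l:automaton}, $G$ is automatic with advice, and the alphabet and the numbers of states are bounded in terms of $d$. There are thus only finitely many transition tables and sets of accepting states to consider. Automata that read these from the advice serve for all subgroups of $U_d$ at once.
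\end{proof}

\section{Non-abelian groups}\label{s:other}

We now prove the two directions of Theorem~\ref{th:tf}.

\subsection{The obstruction}
The Green--Ruzsa theorem is replaced here by the following consequence of the structure theorem for approximate groups.

\begin{theorem*}[Breuillard--Green--Tao {\cite[Corollary~11.2]{BGT}}]
For every $K$ there are integers $K'$ and $I$ with the following property. Let $\Gamma$ be generated by a finite symmetric set $S$ containing $1$. Suppose that some finite $A\sub\Gamma$ satisfies $S^{K'}\sub A$ and $|AA|\le K|A|$. Then $\Gamma$ has a finite-by-nilpotent subgroup of index at most $I$.
\end{theorem*}

Let $G$ be torsion-free and automatic with advice, and let $k$ be as in Section~\ref{s:nec}. By Lemma~\ref{l:doubling}, the theorem applies with $K=4k$ to every finitely generated subgroup of $G$. So each of these has a nilpotent subgroup of index at most $I$, where $I$ depends only on $k$.

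We claim that all nilpotent subgroups of $G$ are abelian. Otherwise, there are $a,b\in G$ such that $z=[a,b]$ is non-trivial and commutes with $a$ and $b$. Put $R=k^4+1$, and choose $n$ so that $1,a,\ldots,a^{R-1}$ lie in one tail class. For every $m$, consider the elements
\[
\prod_{i<m}\bigl[a^{x_i},b^{R^i}\bigr]=z^{\sum_ix_iR^i}\qquad(0\le x_i<R).
\]
There are $R^m$ of them, since $z$ has infinite order. They lie in a product of $4m$ sets, each of which is a tail class or the inverse of one. By Lemma~\ref{l:cut}, they are covered by $k^{4m}$ tail classes. The sizes of the tail classes are bounded independently of $m$, so this is impossible for large $m$. The claim follows.

Write $G$ as an increasing union of finitely generated subgroups $\Gamma_i$. Each $\Gamma_i$ has a finite, non-zero number of abelian subgroups of index at most $I$. By K\"onig's lemma, we can choose such subgroups $A_i$ with $A_{i+1}\cap\Gamma_i=A_i$. Their union is an abelian subgroup of index at most $I$ in $G$. It is torsion-free, and it has finite rank by Lemma~\ref{l:doubling}. So it embeds in some $\Q^d$.

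\subsection{The presentation}
Conversely, suppose that a subgroup of finite index in $G$ embeds in $\Q^d$. We may take this subgroup to be normal, and we denote it by $\tG$. Let $\Phi$ be the finite group of automorphisms of $\tG$ induced by conjugation in $G$. In the decomposition $\tG=F\oplus T$, the group $T$ is the intersection of the kernels of all homomorphisms $\tG\to\Z$. Hence $\Phi$ acts on $T$ and on $V$.

We construct a $\Phi$-invariant tower with $T_n=T$ for all $n$. Start with $P_{-1}=F$ and any invariant Euclidean norm $|\cdot|_{-1}$. Given $P_n$ and an invariant norm $|\cdot|_n$, choose $r$ independent elements of $T$ whose images $v$ satisfy $2\gamma r|v|_n\le1$. Let $P_{n+1}$ be the invariant subgroup generated by these, by $P_n$, and by the next element in an enumeration of $\tG$. Then (T1) holds. Take a basis of $\pi(K_{n+1})$ that is reduced for $|\cdot|_n$, let $\|\cdot\|$ be the norm for which it is orthonormal, and define
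\[
|v|_{n+1}^2=\sum_{\phi\in\Phi}\|\phi v\|^2 .
\]
This norm is invariant. As in Lemma~\ref{l:tower}, $|v|_{n+1}\ge\|v\|\ge2|v|_n$, which gives (T3) and the lower bound in (T2). Each $\phi\in\Phi$ is an isometry for $|\cdot|_n$ that preserves $\pi(K_{n+1})$. By Lemma~\ref{l:mink}(c), the upper bound in (T2) holds with $\rho=1+\gamma\sqrt{r|\Phi|}$.

Consider the numeration given by Lemma~\ref{l:tower-num} with $Z=0$. It has no cyclic places, and we check that every $\phi\in\Phi$ is compatible with it. At all the binary places, we can use the matrix of $\phi$ on $P_0=\Z^b$. At the $n$th lattice place, we use the matrix $M$ of $\phi$ in the basis $(w_{nj})$ of $L_n=K_{n+1}$. Its entries are bounded by $\gamma$, by Lemma~\ref{l:mink}(c). If $|x_j|\le N_j$ for all $j$, then Lemma~\ref{l:mink}(a), the invariance of $|\cdot|_n$ and \eqref{eq:bounds} give
\[
|(Mx)_j|\,|\pi w_{nj}|_n\le\gamma\,|\pi\theta(x)|_n\le2\gamma^2r^2\rho\le2\gamma r\,N_j\,|\pi w_{nj}|_n .
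\]
So $|(Mx)_j|\le2\gamma rN_j$, as required.

By Lemma~\ref{l:automaton}, $\tG$ has a presentation with advice in which the graphs of all $\phi\in\Phi$ are regular. Choose coset representatives $s_1,\ldots,s_m$ for $\tG$ in $G$. Name the element $as_i$, where $a\in\tG$, by the letter $i$ followed by the name of $a$. Then
\[
(as_i)(a's_j)=\bigl(a+\phi_i(a')+c_{ij}\bigr)\,s_{l(i,j)}
\]
for finitely many fixed $\phi_i\in\Phi$, $c_{ij}\in\tG$ and indices $l(i,j)$. The graph of multiplication is therefore regular with advice, and Theorem~\ref{th:tf} is proved.

\end{document}
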